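\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Short Proofs for Online Inference in Non-parametric Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic gradient descent (SGD) in a reproducing kernel Hilbert space estimates a regression function in one pass over the data. Liu, Shang and Yang justified online confidence bands for it with two theorems: an expansion in the supremum norm, and the consistency of a multiplier bootstrap. We give short proofs of both, whose only non-elementary input is the Burkholder--Rosenthal inequality. The remainder of the expansion is a single martingale, and the bootstrap law concentrates around its average over the data. For constant step sizes we obtain stronger bounds than the original ones. For decaying step sizes, both original statements are false on part of their stated range. We give counterexamples and corrected bounds, and identify a range of decay exponents in which the original bootstrap rate remains undecided.
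\end{abstract}

\section{Introduction}
Stochastic approximation fits a model to a data stream by taking one noisy gradient step per observation. Consider the regression model
\begin{equation}\label{eq:model}
Y_i=f^*(X_i)+\epsilon_i,\qquad \epsilon_i\sim N(0,\sigma^2),\qquad i=1,\dots,n.
\end{equation}
The observations are i.i.d., $X_i\in[0,1]^d$ has law $\PP_X$ and is independent of $\epsilon_i$, and $f^*$ lies in a reproducing kernel Hilbert space (RKHS) $\HH$. Dieuleveut and Bach \cite{DB} showed that averaged SGD attains optimal $L^2$ rates in this model.

For parametric models, Fang, Xu and Yang \cite{FXY} quantified the uncertainty of SGD by multiplying the gradients by random weights. Liu, Shang and Yang \cite{LSY} carried this method over to \eqref{eq:model}. Their main results are a supremum norm expansion \cite[Theorem 3.1]{LSY} and bootstrap consistency for the supremum of its leading term \cite[Theorem 4.2]{LSY}. Cheng, Chen and Lin \cite{CCL} have since constructed bands for full-batch kernel gradient descent. We know of no other proof of the two theorems for SGD.

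In \cite{LSY}, the expansion is proved through a hierarchy of semi-stochastic recursions, an auxiliary RKHS, and a long moment computation for the second-order term. The bootstrap theorem uses a Gaussian approximation, a covariance estimate, a Gaussian comparison inequality and a conditional Gaussian approximation. Constant and decaying step sizes receive separate proofs. We treat the two schemes together and make two simplifications.

The first is to leave the remainder unexpanded. It is exactly a martingale, with the same weights as the leading noise and with the current estimation error in place of $\epsilon_i$. One moment inequality, applied twice, bounds it. This representation goes back to Polyak and Juditsky \cite{PJ}; see \cite{Sam} for a non-asymptotic bootstrap analysis in finite dimension.

The second is to compare the bootstrap statistic with its target \emph{unconditionally}, and then to show that conditioning on the data changes little. No covariance has to be estimated or compared. The comparison is Lindeberg's method with a smoothed maximum, as in \cite{Cha,DZ}; see also \cite{CCK}. Stability arguments for the bootstrap appear in \cite{AS}, and the same two steps, with a delete-one martingale, are used for U-statistics in \cite[Section S7.8]{Ustat}. For anti-concentration we use the integration by parts of \cite{CCKK,CK}, which we reproduce.

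Section \ref{sec:back} gives the setting and the statements of \cite{LSY}. Sections \ref{sec:exp} and \ref{sec:boot} state our results and the counterexamples. Section \ref{sec:sketch} outlines the argument, Section \ref{sec:dis} records what remains open, and Section \ref{sec:proofs} contains all proofs.

\medskip\noindent{\bf Notation:}
Constants, including those in $\lesssim$ and $\asymp$, may depend on the model, the law of the multipliers and fixed exponents. They never depend on $n\ge3$, on a constant step size $\gamma$, or on running indices. We write $\|U\|_p=(\EE|U|^p)^{1/p}$ and $L^2=L^2(\PP_X)$. For $U$ random or not, and deterministic $b>0$, we write
\[
U\prec b\quad\text{if}\quad \|U\|_p\le C_{p,\tau}\,n^\tau b\quad\text{for all }p\ge2,\ \tau>0.
\]
This is a moment form of the stochastic domination of \cite{EKY}. It obeys two rules.
\begin{itemize}
\item[(R1)] If $U_i\prec b$ uniformly over at most $n^C$ indices, then $\max_i|U_i|\prec b$. Indeed, $\|\max_i|U_i|\|_p\le n^{C/p}\max_i\|U_i\|_p$, and $p$ may be taken large.
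\item[(R2)] If $U\prec b$, then $\PP(|U|\ge n^\tau b)\lesssim n^{-A}$ for all $\tau,A>0$, by Markov's inequality.
\end{itemize}

\section{Background and Problem Formulation}\label{sec:back}
\subsection{Kernel and multipliers}
Let $K(x,t)=\sum_{\nu\ge1}\mu_\nu\phi_\nu(x)\phi_\nu(t)$ be the kernel of $\HH$, where $\mu_1\ge\mu_2\ge\cdots$ and the $\phi_\nu$ are orthonormal in $L^2$. Put $K_x=K(x,\cdot)$. The operator $\Sigma g=\EE[g(X_1)K_{X_1}]$ satisfies $\Sigma\phi_\nu=\mu_\nu\phi_\nu$. The assumptions are those of \cite{LSY}.

\begin{Assumption}\label{A1}
Uniformly in $\nu,s,t$, we have $|\phi_\nu(t)|\lesssim1$ and $|\phi_\nu(s)-\phi_\nu(t)|\lesssim\nu|s-t|$. Moreover, $\mu_\nu\asymp\nu^{-\alpha}$ for some $\alpha>1$.
\end{Assumption}
\begin{Assumption}\label{A2}
The multipliers $w_i$ are i.i.d., sub-Gaussian and independent of the data, with mean one and variance one.
\end{Assumption}
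\begin{Assumption}\label{A3}
$f^*=\sum_\nu f_\nu\phi_\nu$ with $\sum_\nu|f_\nu|\mu_\nu^{-1/2}<\infty$.
\end{Assumption}
The last series is written without absolute values in \cite{LSY}. We read it as absolutely convergent, since the signs of the $\phi_\nu$ are arbitrary.

\subsection{Functional SGD and its leading terms}
Starting from $\widehat f_0=0$, let
\begin{equation}\label{eq:sgd}
\widehat f_k=\widehat f_{k-1}+\gamma_k\big(Y_k-\widehat f_{k-1}(X_k)\big)K_{X_k},\qquad \bar f_n=\frac1n\sum_{k=1}^n\widehat f_k.
\end{equation}
The bootstrap versions $\widehat f^b_k$ and $\bar f^b_n$ have $\gamma_kw_k$ in place of $\gamma_k$. Throughout, the step sizes follow one of the two schemes of \cite[Theorem 3.1]{LSY}:
\[
\text{constant: }\ \gamma_k=\gamma\in(0,\mu_1^{-1}),\qquad\qquad \text{decaying: }\ \gamma_k=k^{-\xi},\quad 0<\xi<1/2.
\]
Define
\[
\pi_{kj\nu}=\prod_{i=k+1}^j(1-\gamma_i\mu_\nu),\qquad
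K_{kj}(x,t)=\sum_\nu\mu_\nu\pi_{kj\nu}\phi_\nu(x)\phi_\nu(t),\qquad
\Omega_k=\gamma_k\sum_{j=k}^nK_{kj},
\]
and $b_j=-\sum_\nu\pi_{0j\nu}f_\nu\phi_\nu$. The leading bias, noise and bootstrap noise are
\[
B=\frac1n\sum_{j=1}^nb_j,\qquad L=\frac1n\sum_{k=1}^n\epsilon_k\Omega_k(X_k,\cdot),\qquad L^b=\frac1n\sum_{k=1}^nw_k\epsilon_k\Omega_k(X_k,\cdot).
\]
They are called $\bar\eta_n^{bias,0}$, $\bar\eta_n^{noise,0}$ and $\bar\eta_n^{b,noise,0}$ in \cite{LSY}. The remainders are
\[
R=\bar f_n-f^*-B-L,\qquad R^b=\bar f_n^b-f^*-B-L^b.
\]
Our bounds use the quantities
\[
T_k=k\gamma_k,\qquad D_k=\min\{T_k,T_k^{1/\alpha}\},\qquad \rho_k=\gamma_k/\gamma_n,\qquad \delta_k=\rho_k\sqrt{D_n/n}.
\]
Write $T=T_n$, $D=D_n$ and $\delta=\delta_1$. By Assumption \ref{A1}, $D_k\asymp\sum_\nu\min\{1,T_k\mu_\nu\}$, so $D$ is the effective dimension. The number $\delta_k$ measures the contribution of observation $k$ to $L$, in the supremum norm, relative to the noise level $\sqrt{D/n}$.

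\subsection{Problem formulation}
Theorem 3.1 of \cite{LSY} asserts that $\|B\|_\infty\lesssim T^{-1/2}$, that $\sup_t\Var L(t)\lesssim T^{1/\alpha}/n$, and that
\begin{equation}\label{eq:claimE}
\PP\Big(\|R\|_\infty^2\ge\gamma_n^{1/2}T^{-1}+\gamma_n^{\kappa}\,T^{1/\alpha}n^{-1}\log n\Big)\lesssim n^{-1}+\gamma_n^{\kappa}.
\end{equation}
Here $\kappa=1/4$ for constant $\gamma<n^{-2/(2+3\alpha)}$, and $\kappa=1/2$ for $\xi=1/(\alpha+1)$.

Let $\PP^*$ and $\EE^*$ be conditional on the data, and put
\[
\Delta_n=\sup_u\big|\PP^*(\|L^b-L\|_\infty\le u)-\PP(\|L\|_\infty\le u)\big|.
\]
Theorem 4.2 of \cite{LSY} asserts, for constant steps with $\alpha>2$ and for decaying steps, that
\begin{equation}\label{eq:claimB}
\Delta_n\lesssim(\log n)^{3/2}\big(T^{3/\alpha}/n\big)^{1/8}\quad\text{with probability at least }1-5/n.
\end{equation}
We read this as a statement about $T\ge1$. Remark \ref{rem:small} treats $T<1$.

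\section{Finite-Sample Expansion of the SGD Estimator}\label{sec:exp}
Our first result bounds both remainders under both step size schemes.

\begin{Theorem}[Expansion under the supremum norm]\label{thm:exp}
Under Assumptions \ref{A1}--\ref{A3}, $\|B\|_\infty\lesssim T^{-1/2}$ and $\sup_t\Var L(t)\lesssim D/n$. If also $\gamma_n\le n^{-c}$ for a fixed $c>0$, then
\begin{equation}\label{eq:exp}
\|R\|_\infty+\|R^b\|_\infty\prec r_n\sqrt{D/n},\qquad r_n=\gamma_n^{1/2}+T^{-1/2}+\delta.
\end{equation}
In particular, the probability in \eqref{eq:claimE} is $O(n^{-A})$ for every $A$ in the following cases.
\begin{enumerate}
\item (Constant step size) $\gamma\le n^{-c}$ and $\alpha>1$.
\item (Decaying step size) $\xi=1/(\alpha+1)$ and $\alpha>5/2$.
\end{enumerate}
\end{Theorem}

The condition $\alpha>5/2$ does not appear in \cite{LSY}, but it is necessary. Consider
\begin{equation}\label{eq:example}
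X_i\sim\mathrm{Unif}[0,1],\qquad K(s,t)=1+2\sum_{l\ge1}l^{-\alpha}\cos 2\pi l(s-t),\qquad f^*=0,\qquad w_i\sim N(1,1).
\end{equation}
This model satisfies Assumptions \ref{A1}--\ref{A3}.

\begin{Proposition}\label{prop:exp}
In model \eqref{eq:example}, let $1<\alpha\le5/2$ and $\xi=1/(\alpha+1)$. Then \eqref{eq:claimE} fails for every sufficiently large fixed $\sigma$.
\end{Proposition}

\section{Online Inference via Multiplier Bootstrap}\label{sec:boot}
For decaying steps, two exponents play a role:
\[
\xi_0=\frac{5\alpha+1}{16\alpha+1},\qquad \xi_*=\frac{\alpha-1}{2\alpha-1}.
\]
We have $\delta^2=n^{(2-1/\alpha)(\xi-\xi_*)}$. If $\alpha>2$, then $1/(\alpha+1)<\xi_0<\xi_*$.

\begin{Theorem}[Bootstrap consistency for global inference]\label{thm:boot}
Under Assumptions \ref{A1}--\ref{A2}, if $T\ge1$, then
\begin{equation}\label{eq:boot}
\Delta_n\prec h_n,\qquad h_n=(D^2/n)^{1/6}+\delta^{2/3}.
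\end{equation}
In particular, \eqref{eq:claimB} holds, even without the logarithm, in the following cases.
\begin{enumerate}
\item (Constant step size) Every $\alpha>1$.
\item (Decaying step size) Every $\xi<\xi_0$. For $\alpha>2$, this includes the rate-optimal exponent $1/(\alpha+1)$ and all undersmoothing exponents $\xi<1/(\alpha+1)$.
\end{enumerate}
\end{Theorem}

Some restriction on $\xi$ is unavoidable. When $\delta\to\infty$, the earliest observations dominate the supremum.

\begin{Proposition}\label{prop:boot}
In model \eqref{eq:example}, if $\xi_*<\xi<1/2$, then $\liminf_n\PP(\Delta_n\ge1/2)>0$.
\end{Proposition}

This contradicts \eqref{eq:claimB} whenever its right side tends to zero, that is, when $\xi>1-\alpha/3$. For $\alpha\ge2$ this covers every $\xi\in(\xi_*,1/2)$. For $\alpha\le2$ we have $1-\alpha/3\ge\xi_*$, so with decaying steps \eqref{eq:claimB} is either trivial or false.

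\begin{Remark}\label{rem:small}
For constant steps with $T<1$, the proof of Theorem \ref{thm:boot} applies to $\Omega_k/T$, with $T$ and $D$ replaced by $1$. It gives $\Delta_n\prec n^{-1/6}$. The bound \eqref{eq:claimB} cannot hold for all such steps, because it vanishes as $\gamma\to0$ with $n$ fixed. Indeed, take $w_i$ uniform on $\{0,2\}$ in \eqref{eq:example}. The bootstrap law has an atom of mass at least $2^{-n}$ and the sampling law has none, so $\Delta_n\ge2^{-n-1}$ for every $\gamma$.
\end{Remark}

The two theorems combine into a statement about the estimators themselves.

\begin{Corollary}[Bootstrap consistency for functional SGD]\label{cor}
Under Assumptions \ref{A1}--\ref{A3}, if $1/n\le\gamma_n\le n^{-c}$, then
\[
\sup_u\big|\PP^*(\|\bar f_n^b-\bar f_n\|_\infty\le u)-\PP(\|\bar f_n-f^*-B\|_\infty\le u)\big|\prec h_n+r_n.
\]
\end{Corollary}

This improves the rate $(D^3/n)^{1/8}+\gamma_n^{1/4}$ of \cite[Corollary 4.3]{LSY} for $\xi=1/(\alpha+1)$ with $\alpha>2$, and for constant $\gamma\in[n^{-3/4},n^{-c}]$. For smaller $\gamma$, our term $T^{-1/2}$ may exceed that rate.

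\section{Outline of the Proofs}\label{sec:sketch}
Take a constant step size. The remainder $R$ is obtained from $L$ by replacing $\epsilon_k$ with $(f^*-\widehat f_{k-1})(X_k)$ and centering each term. At every point this error has mean square $O(\gamma+1/(k\gamma))$. Averaging over $k$ gives the factor $r_n^2$, up to a logarithm.

For the bootstrap, smooth the indicator of $\{\|z\|_\infty\le u\}$ at scale $h$, which costs $h$. The summands of $L$ and $L^b-L$ have the same first three unconditional moments, so exchanging them costs $h^{-4}\sum_k\delta_k^4$. Since $w_k-1$ is centered, observation $k$ affects the bootstrap expectation only at second order. Conditioning therefore costs $h^{-2}(\sum_k\delta_k^4)^{1/2}$. These errors are balanced at $h=h_n$.

\section{Discussion}\label{sec:dis}
Theorem \ref{thm:exp} and Proposition \ref{prop:exp} decide \eqref{eq:claimE} for every $\alpha>1$. For \eqref{eq:claimB}, one range remains: with decaying steps, $\alpha>2$ and $\xi_0\le\xi\le\xi_*$, we neither prove nor refute the stated rate. Theorem \ref{thm:boot} still gives consistency for all $\xi<\xi_*$ there, and Proposition \ref{prop:boot} shows that this threshold is sharp.

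Liu, Shang and Yang left open whether the requirement $\alpha>2$ can be weakened at the rate-optimal step size. The answer depends on the scheme. For constant $\gamma=n^{-1/(\alpha+1)}$, the bootstrap is consistent for every $\alpha>1$. For $\gamma_k=k^{-1/(\alpha+1)}$ and $\alpha<2$ we have $\xi>\xi_*$, so it can fail.

\section{Proofs}\label{sec:proofs}
\subsection{Preliminaries}
\noindent{\bf The weights.}
If $i\le j$ and $\gamma_i\mu_1\le1$, then $0\le1-\gamma_i\mu_\nu\le e^{-\gamma_j\mu_\nu}$. Only boundedly many $i$ have $\gamma_i\mu_1>1$, and $\gamma_i\mu_\nu\lesssim1$ always. With $\xi<1/2$ for the last bound, this gives
\begin{equation}\label{eq:pi}
|\pi_{kj\nu}|\lesssim e^{-(j-k)\gamma_j\mu_\nu},\qquad \sum_{l\ge0}e^{-l\gamma_j\mu_\nu}\lesssim\frac1{\gamma_j\mu_\nu},\qquad \frac1j\sum_{k\le j}\gamma_k^2\lesssim\gamma_j^2.
\end{equation}
Write $\Omega_k(x,t)=\sum_\nu a_{k\nu}\phi_\nu(x)\phi_\nu(t)$, where $a_{k\nu}=\gamma_k\mu_\nu\sum_{j=k}^n\pi_{kj\nu}$. Put $\lambda_\nu=\min\{1,T\mu_\nu\}$. By \eqref{eq:pi} and $\gamma_j\ge\gamma_n$,
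\[
|a_{k\nu}|\lesssim\gamma_k\mu_\nu\min\{n,(\gamma_n\mu_\nu)^{-1}\}=\rho_k\lambda_\nu.
\]
Since $\sum_\nu\lambda_\nu^2\le\sum_\nu\lambda_\nu\lesssim D$ and $\rho_k\lambda_\nu\lesssim n\mu_\nu$, we have, uniformly in $x$ and $t$,
\begin{equation}\label{eq:Omega}
|\Omega_k(x,t)|\lesssim\rho_kD,\qquad \|\Omega_k(\cdot,t)\|_{L^2}^2\lesssim\rho_k^2D,\qquad \|\Omega_k(x,\cdot)\|_{\HH}\lesssim n.
\end{equation}
Also $\sum_k\rho_k^2\lesssim n$ by \eqref{eq:pi}. Finally, if $k\le n/2$ and $\gamma_k\mu_1\le1$, then $\pi_{kj\nu}\ge(1-\gamma_k\mu_\nu)^{j-k}$, and so $a_{k\nu}\ge1-e^{-T\mu_\nu/2}$. Thus, for $n$ larger than a constant,
\begin{equation}\label{eq:lower}
\sum_ka_{k\nu}^2\gtrsim n\lambda_\nu^2.
\end{equation}

\noindent{\bf A grid.}
Fix $0<\theta<\min\{2,\alpha-1\}$. Assumption \ref{A1} gives
\[
\|K_s-K_t\|_{\HH}^2=\sum_\nu\mu_\nu\big(\phi_\nu(s)-\phi_\nu(t)\big)^2\lesssim\sum_\nu\nu^{-\alpha}(\nu|s-t|)^\theta\lesssim|s-t|^\theta.
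\]
By the reproducing property, there is a grid $\cN$ of $N$ points, $2\le N\le n^C$, for which $\|g\|_{\cN}=\max_{t\in\cN}|g(t)|$ satisfies
\begin{equation}\label{eq:grid}
0\le\|g\|_\infty-\|g\|_{\cN}\le n^{-4}\|g\|_{\HH}\qquad(g\in\HH).
\end{equation}

\noindent{\bf A moment inequality.}
Let $\EE_k$ be expectation given $(X_i,\epsilon_i,w_i)_{i\le k}$, and put $[U]_k=U-\EE_{k-1}U$. The Burkholder--Rosenthal inequality \cite[Theorem 2.12]{HH} states that, for martingale differences $\zeta_k$ and $p\ge2$,
\begin{equation}\label{eq:BR}
\Big\|\sum_k\zeta_k\Big\|_p\le C_p\Big\|\sum_k\EE_{k-1}\zeta_k^2\Big\|_{p/2}^{1/2}+C_p\Big(\sum_k\EE|\zeta_k|^p\Big)^{1/p}.
\end{equation}
The right side is at most $2C_p(\sum_k\|\zeta_k\|_p^2)^{1/2}$.

\begin{Lemma}\label{lem:mart}
Let $V_k(x)$ be a measurable function of $x$, $\epsilon_k$, $w_k$ and $(X_i,\epsilon_i,w_i)_{i<k}$, with $\sup_x\|V_k(x)\|_p\le u_k$. Let the functions $g_k$ be bounded and deterministic. Then
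\[
\Big\|\sum_k[V_k(X_k)g_k(X_k)]_k\Big\|_p\lesssim v+s,\qquad v^2=\sum_ku_k^2\|g_k\|_{L^2}^2,\quad s=\max_ku_k\|g_k\|_\infty.
\]
\end{Lemma}
\begin{proof}
Call the summands $\zeta_k$. By independence, $\EE_{k-1}\zeta_k^2\le\int\EE_{k-1}[V_k(x)^2]\,g_k(x)^2\,\PP_X(dx)$. Minkowski's inequality bounds the $\|\cdot\|_{p/2}$ norm of this by $u_k^2\|g_k\|_{L^2}^2$. Moreover, $\sum_k\EE|\zeta_k|^p\le2^p\sum_ku_k^p\int|g_k|^p\,d\PP_X\le2^ps^{p-2}v^2$. Now apply \eqref{eq:BR}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}
\noindent{\bf Step 1: the leading terms.}
By \eqref{eq:pi} and Assumption \ref{A3},
\[
\|b_j\|_\infty\lesssim\sum_\nu|f_\nu|e^{-T_j\mu_\nu}\lesssim\sup_\nu\mu_\nu^{1/2}e^{-T_j\mu_\nu}\lesssim(1+T_j)^{-1/2}.
\]
Since $T_j\ge j\gamma_n$, averaging gives $\|B\|_\infty\lesssim T^{-1/2}$. By \eqref{eq:Omega}, $\Var L(t)\lesssim n^{-2}D\sum_k\rho_k^2\lesssim D/n$.

\medskip\noindent{\bf Step 2: the remainder is a martingale.}
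We treat $R^b$; for $R$, set $w_k=1$ throughout. Let $\eta_k=\widehat f_k^b-f^*$. Subtracting from each increment its conditional mean gives
\[
\eta_k=(I-\gamma_k\Sigma)\eta_{k-1}+\gamma_k\big[w_k(\epsilon_k-\eta_{k-1}(X_k))K_{X_k}\big]_k.
\]
Solve this recursion, and then average over $j$:
\begin{align}
\eta_j(t)&=b_j(t)+\sum_{k\le j}\big[w_k(\epsilon_k-\eta_{k-1}(X_k))\,\gamma_kK_{kj}(X_k,t)\big]_k,\label{eq:eta}\\
R^b(t)&=-\frac1n\sum_{k\le n}\big[w_k\eta_{k-1}(X_k)\,\Omega_k(X_k,t)\big]_k.\label{eq:R}
\end{align}

\noindent{\bf Step 3: the iterates.}
Fix $p\ge2$ and put $m_j=\sup_x\|\eta_j(x)\|_p$. As functions of $k$, $\gamma_k^2$ is non-increasing and $e^{-(j-k)\gamma_j\mu_\nu}$ is increasing. Chebyshev's sum inequality and \eqref{eq:pi} therefore give
\[
\sum_{k\le j}\gamma_k^2\|K_{kj}(\cdot,t)\|_{L^2}^2\lesssim\sum_\nu\mu_\nu^2\sum_{k\le j}\gamma_k^2e^{-(j-k)\gamma_j\mu_\nu}\lesssim\sum_\nu\mu_\nu^2\,\frac{\gamma_j^2}{\gamma_j\mu_\nu}\lesssim\gamma_j.
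\]
For $k>j/2$ we have $\gamma_k\|K_{kj}\|_\infty\lesssim\gamma_j$. For $k\le j/2$ we have $\mu_\nu|\pi_{kj\nu}|\lesssim\min\{\mu_\nu,1/T_j\}$, so $\gamma_k\|K_{kj}\|_\infty\lesssim\gamma_1D_j/T_j$. Lemma \ref{lem:mart}, applied to \eqref{eq:eta}, yields
\[
m_j\lesssim(1+T_j)^{-1/2}+\big(\gamma_j^{1/2}+\gamma_1D_j/T_j\big)\big(1+\max_{k<j}m_k\big).
\]
In both schemes, $\gamma_j^{1/2}+\gamma_1D_j/T_j\lesssim j^{-c'}$ for $j\le n$ and a fixed $c'>0$. So after boundedly many steps the coefficient of the maximum is at most $1/2$, and induction gives $m_j\lesssim1$. Substituting this back and shifting the index,
\begin{equation}\label{eq:m}
m_{k-1}^2\lesssim T_k^{-1}+\gamma_k+(\gamma_1D_k/T_k)^2\qquad(1\le k\le n).
\end{equation}

\noindent{\bf Step 4: the average.}
Apply Lemma \ref{lem:mart} to \eqref{eq:R}. By \eqref{eq:Omega}, \eqref{eq:m} and $m_k\lesssim1$,
\[
\frac nD\|R^b(t)\|_p^2\lesssim\delta^2+\frac1n\sum_k\rho_k^2m_{k-1}^2
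\lesssim\delta^2+\frac1{n\gamma_n^2}\sum_k\frac1k\Big(\gamma_k+k\gamma_k^3+\frac{\gamma_1^2D_k^2}k\Big).
\]
The sequence $k\gamma_k^3$ is monotone, and $D_k^2\lesssim kD$. So the bracket is $\lesssim\gamma_1+n\gamma_n^3+\gamma_1^2D$, and the right side is $\lesssim(\rho_1/T+\gamma_n+\delta^2)\log n$. Here $\rho_1/T$ equals $1/T$ for constant steps and $\delta^2/D\le\delta^2$ for decaying steps. Rule (R1) gives $\|R^b\|_{\cN}\prec r_n\sqrt{D/n}$.

By \eqref{eq:R} and \eqref{eq:Omega}, $\|R^b\|_{\HH}\prec n$. Also $r_n\sqrt{D/n}\ge\sqrt{D/(nT)}\gtrsim1/n$. Thus \eqref{eq:grid} proves \eqref{eq:exp}.

For constant steps, $\delta^2=D/n\le\gamma$, so $r_n^2D/n\lesssim\gamma(T^{-1}+D/n)$. For $\xi=1/(\alpha+1)$, we have $T^{-1}=\gamma_n^\alpha$ and $\delta^2=\gamma_n^{\alpha-2}$, so $r_n^2\asymp\gamma_n+\gamma_n^{\alpha-2}$. In both listed cases, $r_n^2D/n$ is therefore smaller than the threshold in \eqref{eq:claimE} by a fixed power of $n$. Rule (R2) finishes the proof.\qed

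\subsection{Proofs of Theorem \ref{thm:boot} and Corollary \ref{cor}}
Write $h=h_n\ge n^{-1/6}$. We may assume that $h\le1$ and that $n$ is large. With new independent standard normals $g_{k\nu}$, put
\[
Z_k=\frac{\epsilon_k\Omega_k(X_k,\cdot)}{\sqrt{nD}},\qquad Z_k^b=(w_k-1)Z_k,\qquad G_k=\frac{\sigma}{\sqrt{nD}}\sum_\nu a_{k\nu}g_{k\nu}\phi_\nu.
\]
These three processes have symmetric laws and the same covariance. Call their sums over $k$ $S$, $S^b$ and $G$, so that $S=\sqrt{n/D}\,L$ and $S^b=\sqrt{n/D}\,(L^b-L)$. By \eqref{eq:Omega} and (R1),
\[
\|Z_k\|_{\cN}+\|Z_k^b\|_{\cN}+\|G_k\|_{\cN}\prec\delta_k,\qquad \|G\|_{\cN}\prec1.
\]
Since $|a_{k\nu}|\lesssim n\mu_\nu$, the three sums have $\HH$-norm $\prec n^2$, so their grid errors in \eqref{eq:grid} are $\prec n^{-2}$. Since $k\delta_k^4$ is monotone in $k$,
\begin{equation}\label{eq:four}
\sum_k\delta_k^4\lesssim(\delta^4+D^2/n)\log n\prec h^6.
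\end{equation}

\noindent{\bf Step 1: anti-concentration.}
We claim that $M=\|G\|_{\cN}$ satisfies
\begin{equation}\label{eq:anti}
\sup_u\PP(|M-u|\le s)\prec s\qquad\text{uniformly in }s\ge1/n.
\end{equation}
This can also be deduced from the general density bound of Vijaykumar \cite{Vij}; we give a direct proof.

Write $M=\max_{i\le2N}\langle v_i,g\rangle$ with $g$ standard normal in $\mathbb R^N$. Let $\chi$ be $0$ below $u-2s$, $1$ above $u+2s$, and linear in between. The function $M$ of $g$ is convex and piecewise linear, so $\chi(M)\partial_lM$ has only upward jumps in the variable $g_l$. Gaussian integration by parts in each variable, with $\langle g,\nabla M\rangle=M$, gives
\begin{equation}\label{eq:ibp}
\EE\big[\chi'(M)|\nabla M|^2\big]\le\EE\big[\chi(M)\langle g,\nabla M\rangle\big]\le\EE M\prec1.
\end{equation}

It remains to bound $|\nabla M|$ from below. The coefficients of $G$ in the basis $(\phi_\nu)$ are independent centered normals. For a fixed integer $m$, \eqref{eq:lower} shows that the first $2m\lceil D\rceil$ of them have variance at least $c_m/D$. As $D\ge1$, for every $a>0$,
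\[
\PP(\|G\|_{L^2}\le a)\le e\,\EE e^{-\|G\|_{L^2}^2/a^2}\le e\Big(1+\frac{2c_m}{Da^2}\Big)^{-mD}\le e\Big(1+\frac{2c_m}{a^2}\Big)^{-m}\lesssim a^{2m}.
\]
Fix $\tau\in(0,1)$, and take $a=2n^{-\tau}$ and $m\ge1/\tau$. By $\|G\|_\infty\ge\|G\|_{L^2}$ and \eqref{eq:grid}, we get $\PP(M\le n^{-\tau})\lesssim1/n$. Almost surely $\nabla M$ is the maximizing $v_i$, so
\[
M/|\nabla M|\le\max_{v_i\ne0}\langle v_i,g\rangle/|v_i|\prec1.
\]
Hence $|\nabla M|\ge n^{-2\tau}$ outside an event of probability $O(1/n)$. Now \eqref{eq:ibp} gives $\PP(|M-u|\le s)\le4sn^{4\tau}\EE M+O(1/n)$, which proves \eqref{eq:anti}.

\medskip\noindent{\bf Step 2: unconditional comparison.}
Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $\beta=h^{-1}\log(2N)$, put
\[
F(z)=\frac1\beta\log\sum_{t\in\cN}\big(e^{\beta z(t)}+e^{-\beta z(t)}\big),\qquad H_u(z)=\psi\Big(\frac{F(z)-u}h\Big).
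\]
Then $\|z\|_{\cN}\le F(z)\le\|z\|_{\cN}+h$, so
\begin{equation}\label{eq:sandwich}
\mathbf 1\{\|z\|_{\cN}\le u\}\le H_u(z)\le\mathbf 1\{\|z\|_{\cN}\le u+2h\}.
\end{equation}
The $l$th derivative of $s\mapsto F(z+sy)$ is $\beta^{l-1}$ times the $l$th cumulant of a variable bounded by $\|y\|_{\cN}$. By the chain rule and $1/h\le\beta$,
\begin{equation}\label{eq:der}
\Big|\frac{d^l}{ds^l}H_u(z+sy)\Big|\lesssim\beta^l\|y\|_{\cN}^l\qquad(1\le l\le4).
\end{equation}
Replace the summands of $S$, or of $S^b$, by the $G_k$ one at a time. At each replacement, the Taylor terms of order at most three have equal expectations. By \eqref{eq:der} and \eqref{eq:four}, uniformly in $u$,
\begin{equation}\label{eq:swap}
|\EE H_u(S)-\EE H_u(G)|+|\EE H_u(S^b)-\EE H_u(G)|\prec\beta^4\sum_k\delta_k^4\prec h^2.
\end{equation}

\noindent{\bf Step 3: conditioning on the data.}
Let $\Psi=\EE^*H_u(S^b)$ and $\Psi_k=\EE^*H_u(S^b-Z_k^b)$. The variable $w_k-1$ is centered and independent of the data and the other multipliers. So the linear Taylor term in $\Psi-\Psi_k$ vanishes, and \eqref{eq:der} gives
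\[
|\Psi-\Psi_k|\lesssim\beta^2\|Z_k\|_{\cN}^2.
\]
Since $\Psi_k$ does not involve observation $k$,
\[
(\EE_k-\EE_{k-1})\Psi=(\EE_k-\EE_{k-1})(\Psi-\Psi_k)\prec\beta^2\delta_k^2.
\]
Summing these martingale differences with \eqref{eq:BR}, we get, uniformly in $u$,
\begin{equation}\label{eq:conc}
\EE^*H_u(S^b)-\EE H_u(S^b)\prec\beta^2\Big(\sum_k\delta_k^4\Big)^{1/2}\prec h.
\end{equation}

\noindent{\bf Step 4: conclusion.}
Let $W$ be the maximum of $|\EE^*H_u(S^b)-\EE H_u(G)|$ over $u\in h\mathbb Z\cap[-n,n]$. By \eqref{eq:swap}, \eqref{eq:conc} and (R1), $W\prec h$. For $0\le u\le n-1$, \eqref{eq:sandwich} gives
\[
\PP(M\le u-3h)-W\le\PP^*(\|S^b\|_{\cN}\le u)\le\PP(M\le u+3h)+W.
\]
Larger $u$ are covered by monotonicity and $\PP(M>n-1)\prec1/n$. With \eqref{eq:anti},
\begin{equation}\label{eq:kol}
\sup_u\big|\PP^*(\|S^b\|_{\cN}\le u)-\PP(M\le u)\big|\prec h.
\end{equation}
The same holds for $\PP(\|S\|_{\cN}\le u)$, without the need for Step 3.

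These bounds are stable under perturbation. Suppose that $V-\|S^b\|_{\cN}\prec r$, where $r\ge1/n$. By (R2), the variable $\PP^*(|V-\|S^b\|_{\cN}|\ge n^\tau r)\in[0,1]$ has mean $O(n^{-A})$ for every $A$, and so it is $\prec1/n$. Apply \eqref{eq:anti} with $s=n^\tau r$. As $\tau>0$ is arbitrary, \eqref{eq:kol} holds for $V$ with $h+r$ in place of $h$. The same argument applies to $S$.

Taking $r=1/n$ and the variables $\|S^b\|_\infty$ and $\|S\|_\infty$ proves \eqref{eq:boot}. For Corollary \ref{cor}, take $r=r_n$ and use \eqref{eq:exp} in
\[
\sqrt{n/D}\,(\bar f_n^b-\bar f_n)=S^b+\sqrt{n/D}\,(R^b-R),\qquad \sqrt{n/D}\,(\bar f_n-f^*-B)=S+\sqrt{n/D}\,R.
\]
Finally, $D=T^{1/\alpha}$ and
\[
h=(D^3/n)^{1/8}\Big\{(nD)^{-1/24}+\big(\rho_1^{16}/(n^5D)\big)^{1/24}\Big\}.
\]
The factor in braces is $O(n^{-c'})$ for some $c'>0$ if the steps are constant, or if $16\xi<5+(1-\xi)/\alpha$, that is, $\xi<\xi_0$. Rule (R2) then gives \eqref{eq:claimB}.\qed

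\subsection{Proofs of the counterexamples}
In model \eqref{eq:example} we have $\mu_1=1$, so all $a_{k\nu}\ge0$. Since $\sum_{i\le n}\gamma_i\le2T$, we have $\pi_{2j\nu}\ge1/2$ whenever $\mu_\nu\le1/(4T)$. Hence, for every $x$,
\begin{equation}\label{eq:spike}
\Omega_2(x,x)=\sum_\nu a_{2\nu}\gtrsim n\sum_{\mu_\nu\le1/(4T)}\mu_\nu\asymp nD/T=\rho_1D.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Put $q=D/T=\delta\sqrt{D/n}$, and let $y^2$ be the threshold in \eqref{eq:claimE}. Since $\delta^2=\gamma_n^{\alpha-2}\ge\gamma_n^{1/2}$, we have $y\le q\sqrt{2\log n}$. Also $r_n\asymp\delta$, so $\|R\|_\infty\prec q$ by \eqref{eq:exp}. Using $\eta_0=0$ and $\eta_1=\epsilon_1K_{X_1}$ in \eqref{eq:R},
\[
\EE_2R(t)=-\frac{\epsilon_1}n\Big\{K(X_1,X_2)\Omega_2(X_2,t)-\sum_\nu\mu_\nu a_{2\nu}\phi_\nu(X_1)\phi_\nu(t)\Big\}.
\]
The sum is $O(\rho_1)=o(\rho_1D)$. The event $K(X_1,X_2)\ge1$ has positive probability and is independent of $\epsilon_1$. On it, \eqref{eq:spike} gives $\|\EE_2R\|_\infty\ge c_0q|\epsilon_1|$ for large $n$, with $c_0$ independent of $\sigma$. This exceeds $y+q$ if $|\epsilon_1|\ge3c_0^{-1}\sqrt{\log n}$, which has probability $\gtrsim n^{-a}$ for $a=9/(c_0\sigma)^2$. By the Jensen and Cauchy--Schwarz inequalities,
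\[
qn^{-a}\lesssim\EE(\|\EE_2R\|_\infty-y)_+\le\EE(\|R\|_\infty-y)_+\prec q\,\PP(\|R\|_\infty\ge y)^{1/2}.
\]
So $\PP(\|R\|_\infty\ge y)\gtrsim n^{-3a}$. This contradicts \eqref{eq:claimE} once $\sigma$ is so large that $3a<\xi/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boot}]
Here $\delta$ and $D$ are positive powers of $n$, and $\delta_k=\delta k^{-\xi}$. We first show that $\|S\|_\infty=O_P(\delta)$. Let $m=\lceil D^{1/4}\rceil$. By Lemma \ref{lem:mart} and (R1), $\|\sum_{k>m}Z_k\|_{\cN}\prec1+\delta m^{-\xi}$, so this part is $o_P(\delta)$.

For fixed $t$, the events $|\Omega_k(X_k,t)|>\rho_kD/m$, $k\le m$, are independent. Each has probability $O(m^2/D)$ by \eqref{eq:Omega}. The probability that $\ell$ of them occur at a common grid point is at most $N(Cm^3/D)^\ell$, which tends to zero for a large fixed $\ell$. Outside that event,
\[
\Big\|\sum_{k\le m}Z_k\Big\|_{\cN}\lesssim(\ell+1)\,\delta\sup_{k\ge1}k^{-\xi}|\epsilon_k|,
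\]
and the supremum is almost surely finite. With \eqref{eq:grid}, there is a constant $Q$ such that $\PP(\|S\|_\infty\le Q\delta)\ge3/4$ for large $n$.

Given the data, $S^b(X_2)$ is centered normal. By \eqref{eq:spike}, its standard deviation is at least $|Z_2(X_2)|\ge c_1\delta|\epsilon_2|$. Therefore $\PP^*(\|S^b\|_\infty\le Q\delta)\le Q/(c_1|\epsilon_2|)$. It follows that $\Delta_n\ge1/2$ on the event $|\epsilon_2|\ge4Q/c_1$, whose probability is positive and does not depend on $n$.
\end{proof}

\end{document}
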